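\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\OO}{{\bf O}}
\newcommand{\SO}{{\bf SO}}
\newcommand{\SU}{{\bf SU}}
\newcommand{\Sp}{{\bf Sp}}
\newcommand{\La}{\Lambda}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Finiteness of isodual lattice types\\ by an elementary descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
{\sc Résumé.} Bavard a caractérisé les types de réseaux isoduaux et établi
leur finitude en rang donné. Nous en donnons une preuve élémentaire : une
dilatation explicite conserve le type et fait décroître le nombre de vecteurs
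de longueur $<1$. Tout type de rang $n$ est ainsi représenté par une matrice
à coefficients bornés par $n^3$.
\end{abstract}

\begin{abstract}
{\sc Abstract.} Bavard characterized the types of isodual lattices and showed
that there are finitely many in each rank. We give an elementary proof: an
explicit stretching preserves the type and lowers the number of vectors of
length $<1$. It follows that every type of rank $n$ is represented by a matrix
with entries bounded by $n^3$.
\end{abstract}

\section{Introduction and main results}

Following Conway and Sloane \cite{CS94}, one calls \emph{isodual} the
Euclidean lattices that some isometry carries onto their duals. The best known
families are the symplectic lattices \cite{BS94} and the orthogonal lattices
\cite{BM95}. Bavard \cite{Bav14} sorted all isodual lattices into types and
proved that each rank has only finitely many. Our purpose is to prove his
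theorem using only linear algebra and Minkowski's convex body theorem.

We keep the definitions of \cite{Bav14}. An isodual lattice is a pair
$(\La,\sigma)$ made of a lattice $\La$ in a Euclidean space $E$ of dimension
$n$ and a linear isometry $\sigma$ of $E$ with $\sigma\La=\La^*$. The form
\[
\alpha(u,v)=\langle u,\sigma v\rangle \qquad (u,v\in E)
\]
is integral and unimodular on $\La$, and in general neither symmetric nor
alternating. The isomorphism class of $(\La,\alpha)$ is the \emph{algebraic
type} of $(\La,\sigma)$. The matrix $F\in\GL_n(\Z)$ of $\alpha$ in any basis
of $\La$ is said to \emph{represent} this type.

Write $F'$ for the transpose of $F$ and put $F^\vee=(F')^{-1}$. Let $P_n$ be
the space of positive definite symmetric matrices of determinant $1$, and let
\[
V_F=\{A\in P_n\,;\ AF^\vee A=F\}.
\]
The group $\GL_n(\Z)$ acts on $P_n$ by $A\mapsto TAT'$, and the orbit of the
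subset $V_F$ is the \emph{geometric type} of $(\La,\sigma)$. The following
statement is \cite[Théorème~1.1]{Bav14}, with explicit bounds added.

\begin{theo}[characterization and finiteness of the types]
\label{theo:main}\leavevmode
\begin{enumerate}
\item The matrices $F\in\GL_n(\Z)$ that represent an isodual type are exactly
those for which $FF^\vee$ has finite order.
\item Every algebraic type of rank $n$ is represented by a matrix whose
entries have absolute value at most $n^3$. Hence there are at most
$(2n^3+1)^{n^2}$ algebraic types of rank $n$.
\item There are at most $(2n^3+1)^{n^2}$ geometric types of rank $n$.
\end{enumerate}
\end{theo}

Call a nonzero vector \emph{short} if its length is $<1$. As in \cite{Bav14},
the main point is to find a lattice without short vectors. There, one passes
to symplectic lattices of rank $2n$ and applies Cartan's fixed point theorem.
A relative Mahler criterion then shows that the Hermite invariant has a
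maximum on the fixed locus, and the theory of semi-eutactic points
\cite{Bav05} shows that this maximum is at least $1$. What this proves is that
a certain arithmetic group has finitely many conjugacy classes of finite
subgroups, a fact which also follows from general reduction theory
\cite{BHC62}.

We replace these steps by a descent on the \emph{number} of short vectors
(Proposition~\ref{prop:descent}). We stretch the minimal vectors to length
exactly $1$, and shrink their images under $\sigma$ by the same factor, so
that $\alpha$ is preserved. The integrality of $\alpha$ then prevents any new
short vector from appearing. This observation is the contribution of the
present note, and it makes the existence of a maximum unnecessary.

The other ideas are known. Stretching the span of the minimal vectors is the
basic move of the well-rounded retraction \cite{Ash84}. The closest antecedent
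is Bavard's retraction of Siegel space onto the symplectic lattices whose
minimal vectors span a non-isotropic subspace (\cite{Bav01}; see the
introduction of \cite{Lac17}). Katz \cite{Kat03} lengthens a minimal vector by
a Lorentz transformation, and Coulangeon \cite{Cou22} exploits the isotropy of
the destabilizing subspace of an isodual lattice. Bounding an integral form by
reducing a positive majorant is Hermite's method (see \cite[\S4.2]{SP20}, and
\cite[Lemma~4.1]{Meh26} for a recent use with a lower bound on the minimum).
Lemma~\ref{lemm:basis} is a weak form of an estimate of Lagarias, Lenstra and
Schnorr \cite{LLS90}. None of these results is assumed below.

Our proof of assertion (1) is a polar decomposition. It also leads quickly to
the second general result of Bavard \cite[Théorème~1.2]{Bav14}, which we
include although Theorem~\ref{theo:main} does not depend on it.

\begin{theo}[structure of the geometric types]\label{theo:structure}
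If $F$ represents an isodual type, then $V_F$ is a connected, complete,
totally geodesic submanifold of $P_n$. It is a Riemannian product of symmetric
spaces of groups $\SO_0(p,q)$, $\Sp(2g,\R)$ and $\SU(p,q)$.
\end{theo}

The case-by-case tables in rank $\le7$ and the density computations of
\cite{Bav14} are not revisited here.

\tableofcontents

\section{Types of isodual lattices}

\subsection{Lattices and matrices}\label{subs:matrices}

Let $(\La,\sigma)$ be isodual. Since $\sigma$ is an isometry,
$\sigma(\La^*)=(\sigma\La)^*=\La$. Together with the Cauchy--Schwarz
inequality, this gives
\begin{equation}\label{equa:basic}
\sigma^2\La=\La \qquad\text{and}\qquad
|\alpha(u,v)|\le|u|\,|v| \quad (u,v\in E).
\end{equation}

Now take $E=\R^n$. Let $\La=P'\Z^n$ be any lattice, with the columns of
$P'\in\GL_n(\R)$ as its basis, and let $\sigma$ be any isometry, with matrix
$U\in\OO(n)$. The form $\langle u,\sigma v\rangle$ has matrix $PUP'$ in this
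basis. As $\La^*=P^{-1}\Z^n$, the condition $\sigma\La=\La^*$ says that
$PUP'\in\GL_n(\Z)$. So a matrix $F\in\GL_n(\Z)$ represents an isodual type if
and only if it can be written
\begin{equation}\label{equa:PUP}
F=PUP' \qquad\text{with } P\in\GL_n(\R),\ U\in\OO(n).
\end{equation}
Finally, for $F,T\in\GL_n(\R)$, direct substitution gives
\begin{equation}\label{equa:change}
(TFT')(TFT')^\vee=T(FF^\vee)T^{-1},
\qquad
V_{TFT'}=TV_FT' \ \text{ if } |\det T|=1.
\end{equation}

\subsection{Characterization of the types}

\begin{proof}[Proof of Theorem~\ref{theo:main} (1)]
If $F$ represents the type of $(\La,\sigma)$, then $FF^\vee=PU^2P^{-1}$ by
\eqref{equa:PUP} and \eqref{equa:change}. The isometry $\sigma^2$ preserves
$\La$, so it permutes the finitely many lattice points of a large ball centred
at $0$. These span $E$, so $U^2$ and $FF^\vee$ have finite order.

Conversely, suppose that $FF^\vee$ has finite order. Averaging an inner
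product over its powers gives $Q\in\GL_n(\R)$ such that
$R=Q^{-1}(FF^\vee)Q$ is orthogonal. Write $F=QGQ'$. By \eqref{equa:change} we
have $GG^\vee=R$, that is, $G=RG'$. Hence
\[
G'G=GR'RG'=GG'.
\]
Thus $G$ commutes with $GG'$, and so with the positive definite fourth root
$B$ of $GG'$, which is a polynomial in $GG'$. The matrix $U=B^{-2}G$ satisfies
$UU'=I$ and $G=BUB$. Therefore $F=(QB)U(QB)'$, which is \eqref{equa:PUP}.
\end{proof}

\subsection{Finiteness of the types}

\begin{prop}[removal of the short vectors]\label{prop:descent}
Every algebraic type contains an isodual lattice without short vectors.
\end{prop}

\begin{proof}
Among the isodual lattices of the given type, choose $(\La,\sigma)$ with the
fewest short vectors. Suppose that the least length $m$ of a nonzero vector of
$\La$ is $<1$. Let $S$ be the set of vectors of $\La$ of length $m$, and let
$W$ be its real span.

For $u,v\in S$, the integer $\alpha(u,v)=\langle u,\sigma v\rangle$ has
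absolute value at most $m^2<1$, so it is zero. Hence there is an orthogonal
decomposition
\[
E=W\oplus\sigma W\oplus W_0 .
\]
By \eqref{equa:basic} we have $\sigma^2S=S$. So $\sigma$ exchanges $W$ and
$\sigma W$, and preserves $W_0$. Let $\varphi$ be the linear map that
multiplies by
\[
1/m \ \text{ on } W,\qquad m \ \text{ on } \sigma W,\qquad 1 \ \text{ on } W_0 .
\]
It is self-adjoint, and $\varphi\sigma\varphi=\sigma$ on each of the three
summands. Consequently
\[
(\varphi\La)^*=\varphi^{-1}\sigma\La=\sigma(\varphi\La)
\qquad\text{and}\qquad
\alpha(\varphi u,\varphi v)=\alpha(u,v)\quad(u,v\in E).
\]
Thus $(\varphi\La,\sigma)$ is isodual and has the same type as $(\La,\sigma)$.

Let $x\in\La$ be such that $\varphi x$ is short. For every $v\in S$ we have
$|\varphi v|=1$, so
\[
|\alpha(x,v)|=|\alpha(\varphi x,\varphi v)|\le|\varphi x|<1,
\]
and the integer $\alpha(x,v)$ is zero. This means that $x$ is orthogonal to
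$\sigma W$. Then $x\in W\oplus W_0$, so $|x|\le|\varphi x|$ and $x$ is itself
short. On the other hand, the vectors of $S$ are short and their images are
not. Hence $\varphi\La$ has strictly fewer short vectors than $\La$, a
contradiction.
\end{proof}

It remains to choose a basis. We use Minkowski's theorem for a cube: \emph{a
lattice of rank $n$ and covolume $c$ contains a nonzero vector of length at
most $\sqrt n\,c^{1/n}$.}

\begin{lemm}[bounded basis]\label{lemm:basis}
Let $L$ be a lattice of rank $n$ whose dual has no short vectors. Then $L$ has
a basis $(e_i)$ with $|e_i|^2\le n^3$ for all $i$.
\end{lemm}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being empty. Let $c$ be the
covolume of $L$, and let $e_1$ be a nonzero vector of $L$ of least length.
Minkowski's theorem for $L^*$ gives $1\le\sqrt n\,c^{-1/n}$. For $L$, it then
gives $|e_1|\le\sqrt n\,c^{1/n}\le n$.

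The orthogonal projection of $L$ to $e_1^\perp$ is a lattice isomorphic to
$L/\Z e_1$. Its dual is $L^*\cap e_1^\perp$, which has no short vectors. So the
projection has a basis with squared lengths at most $(n-1)^3$. Lift this basis
to $e_2,\dots,e_n\in L$, and subtract integer multiples of $e_1$ so that the
components along $e_1$ have length at most $|e_1|/2$. Then $(e_1,\dots,e_n)$
is a basis of $L$, and $|e_i|^2\le(n-1)^3+n^2/4\le n^3$ for $i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} (2) and (3)]
In a given algebraic type, take $(\La,\sigma)$ without short vectors
(Proposition~\ref{prop:descent}). Then $\La^*=\sigma\La$ has none either. In
the basis of Lemma~\ref{lemm:basis}, the integers $\alpha(e_i,e_j)$ satisfy
\[
|\alpha(e_i,e_j)|\le|e_i|\,|e_j|\le n^3 .
\]
This proves (2). By \eqref{equa:change}, the algebraic type determines the
geometric type, which gives (3).
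\end{proof}

\begin{rema}
The logarithm of our bound is $(3+o(1))\,n^2\log n$, and this order of growth
is the true one. Indeed, non-isometric positive definite unimodular lattices,
taken with $\sigma=\mathrm{Id}$, have distinct types. By the mass formula, the
logarithm of their number is at least $(\frac14+o(1))\,n^2\log n$
\cite[ch.~II, \S9]{MH73}.
\end{rema}

\section{Structure of the geometric types}

The space $P_n$ carries the complete metric $ds^2=\mathrm{Tr}\,(A^{-1}dA)^2$.
The maps $A\mapsto A^{-1}$ and $A\mapsto TAT'$ with $|\det T|=1$ are
isometries. As in \cite[\S4.2]{Bav14}, the factors of $V_F$ come from the
eigenvalues of $FF^\vee$. We find them by the classical device of taking
logarithms, which makes the equation of $V_F$ linear.

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
In \eqref{equa:PUP} we have $|\det P|=1$, so by \eqref{equa:change} it suffices
to study $V_U$ for $U\in\OO(n)$. This is the fixed set of the isometry
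$A\mapsto UA^{-1}U'$. Every positive definite matrix has a unique symmetric
logarithm, so
\[
V_U=\{\exp X\,;\ X'=X,\ XU=-UX\}
\]
(such an $X$ has trace zero). Thus $V_U$ is connected. As the fixed set of an
isometry, it is a closed totally geodesic submanifold, hence complete.

Let $R_\theta$ be the plane rotation of angle $\theta$. In $\OO(2)$, the
rotation $R_{\pi-\theta}$ is conjugate to $-R_\theta$. By the normal form of
orthogonal matrices, we may therefore assume that
\[
U=I_{p,q}\oplus J_{2g}\oplus
\bigoplus_{0<\theta<\pi/2} I_{p_\theta,q_\theta}\otimes R_\theta ,
\]
where $I_{p,q}=I_p\oplus(-I_q)$, $J_{2g}$ is the standard symplectic matrix and
the sum is finite. The squares of these blocks have the disjoint spectra
$\{1\}$, $\{-1\}$ and $\{e^{\pm2i\theta}\}$. Each $X$ as above commutes with
$U^2$, so it is block diagonal. The metric is additive over blocks, so $V_U$
is the Riemannian product of the spaces attached to the blocks. We are reduced
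to three cases.
\begin{itemize}
\item If $U=I_{p,q}$, the matrices $X$ are the symmetric elements of the Lie
algebra of $H=\SO_0(p,q)$.
\item If $U=J_{2g}$, they are the symmetric elements of the Lie algebra of
$H=\Sp(2g,\R)$.
\item If $U=I_{p,q}\otimes R_\theta$, view $U$ as $e^{i\theta}I_{p,q}$ acting
on $\C^{p+q}$. Since $X$ commutes with the non-real scalar
$U^2=e^{2i\theta}$, it is $\C$-linear. So the $X$ are the Hermitian matrices
that anticommute with $I_{p,q}$, that is, the Hermitian elements of the Lie
algebra of $H=\SU(p,q)$.
\end{itemize}
In each case, regard $H$ as a group of real matrices. We have $hUh'=U$ for
$h\in H$, so $H$ acts isometrically on $V_U$. The action is transitive,
because $\exp X=hh'$ with $h=\exp(X/2)\in H$. The stabilizer of $I$ is the
group $K$ of orthogonal matrices in $H$, its standard maximal compact
subgroup. Hence $V_U$ is the symmetric space $H/K$.
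\end{proof}

\begin{rema}
Since $FF^\vee$ is conjugate to $U^2$, the integers $p+q$, $2g$ and
$p_\theta+q_\theta$ are the multiplicities of $1$, $-1$ and $e^{2i\theta}$ as
eigenvalues of $FF^\vee$. Counting the matrices $X$ recovers Bavard's formula
$\dim V_F=pq+g(g+1)+2\sum_\theta p_\theta q_\theta$.
\end{rema}

\end{document}
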